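\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\G{\mathbb{G}}
\def\E{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Fl{\mathscr{F}\ell}
\def\Ol{\mathcal{O}}
\def\Gal{\mathrm{Gal}}
\def\Rep{\mathrm{Rep}\,}
\def\Gr{\mathrm{Gr}}
\def\av{\mathrm{av}}
\def\lan{\langle}
\def\ran{\rangle}
\def\ov{\overline}

\begin{document}

\title{Generic modifications and $p$-adic period domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen-Fargues-Shen and Shen which characterizes fully Hodge-Newton decomposable pairs by their de Rham and Hodge-Tate period domains. The reductive group and the cocharacter are arbitrary. More precisely, we show that a Newton stratum in a $B_{dR}^+$-affine Schubert cell meets the semi-stable locus if and only if it is Hodge-Newton indecomposable. The required point comes from a generic filtration, and Galois invariance reduces its semi-stability to computing the degree of a line bundle.
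\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the question of when a $p$-adic period domain is equal to the weakly admissible locus containing it. In the basic case the answer was conjectured by Fargues and Rapoport, and proved for minuscule cocharacters by Chen-Fargues-Shen \cite{CFS}. Shen \cite{Shen} extended it to all cocharacters and added its Hodge-Tate counterpart, which Fargues had conjectured. Our purpose is to give a simpler proof of Shen's theorem.

Let $G$ be a connected reductive group over $\Q_p$, let $\{\mu\}$ be any conjugacy class of geometric cocharacters of $G$, and let $[b_0]$ be the basic element of the Kottwitz set $B(G,\mu)$. On the \emph{Hodge-Tate side}, the $B_{dR}^+$-affine Schubert cell $\Gr_{\mu^{-1}}$ parametrizes modifications of the trivial $G$-bundle $\E_1$ on the Fargues-Fontaine curve. It has a Newton stratification and a Harder-Narasimhan stratification, whose open strata satisfy
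\[\Gr_{\mu^{-1}}^{Newt=[b_0]}\subset \Gr_{\mu^{-1}}^{HN=[b_0]}.\]
The right hand side is called the semi-stable locus. On the \emph{de Rham side}, the cell $\Gr_\mu$ parametrizes modifications of $\E_{b_0}$, and contains the admissible and weakly admissible loci $\Gr_\mu^a\subset\Gr_\mu^{wa}$. The following is Theorem 1.2 of \cite{Shen}.

\begin{theorem}[Theorem \ref{T: main}]\label{T1}
The following conditions are equivalent:
\begin{enumerate}
\item $B(G,\mu)$ is fully Hodge-Newton decomposable,
\item $\Gr_\mu^a=\Gr_\mu^{wa}$,
\item $\Gr_{\mu^{-1}}^{Newt=[b_0]}=\Gr_{\mu^{-1}}^{HN=[b_0]}$.
\end{enumerate}
\end{theorem}

We deduce it from a finer statement, which treats one Newton stratum at a time.

\begin{theorem}[Theorem \ref{T: strata}]\label{T2}
For $[b]\in B(G,\mu)$, the stratum $\Gr_{\mu^{-1}}^{Newt=[b]}$ meets the semi-stable locus if and only if $[b]$ is Hodge-Newton indecomposable.
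\end{theorem}

This gives $(1)\Leftrightarrow(3)$ by the definition of (1). Condition (2) is condition (3) for the dual pair $(J_{b_0},\{\mu^{-1}\})$, and a short computation with roots shows that (1) is self-dual.

The main difficulty is to construct a semi-stable point in an indecomposable stratum. We modify $\E_b$ along a \emph{generic} filtration of type $\mu$, defined over a finite extension $K$ of $\breve{\Q}_p$. We must then check that the new bundle is trivial and that the inverse modification is semi-stable. If either property failed, there would be a canonical destabilizing subbundle in some representation. Being canonical, it would be stable under $\Gal(\ov K|K)$, so its determinant would come from an isocrystal of rank one. For such a line bundle, genericity gives the degree exactly. The first property then follows from the inequality between the smallest Hodge slope and the smallest Newton slope. The second follows from the \emph{equality case} of the same inequality.

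For comparison, the proof in \cite{Shen}, which follows that of \cite{CFS}, reduces to quasi-split groups, chooses a minimal non basic class, studies its parabolic reductions, and passes through a dual moduli space of local Shtukas. It ends by intersecting a non-empty open admissible locus with a dense semi-infinite orbit, for which closure relations between these orbits have to be established. For minuscule $\mu$, Theorem \ref{T2} was conjectured by Chen \cite{Chen2} and proved by Viehmann (\cite{Vieh} Theorem 1.3), using her determination of the topology of $\mathrm{Bun}_G$. Its ``only if'' part is known, see \cite{CFS, Vieh} and \cite{NV} section 6. We do not know a reference for its ``if'' part for general $\mu$. The argument below uses no parabolic reductions, no moduli spaces and no topology on the Schubert cells, and it does not assume that any admissible locus is non-empty. We do not treat the analogue of $(1)\Leftrightarrow (2)$ for non basic classes, for which see \cite{Chen2} and the recent work of Wu \cite{Wu}.

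Several of the ideas have earlier sources. Generic filtrations, and the estimate of their degree on a line, are due to Fontaine-Rapoport (\cite{FR} sections 1 and 2), who used them to construct weakly admissible filtrations. The Galois invariance of Harder-Narasimhan filtrations is the mechanism by which Fargues-Fontaine prove that weakly admissible implies admissible (\cite{FF} chapter 10). Our proof that the generic modification is trivial combines these two arguments. Chen \cite{Chen1}, and then Gleason-Lim-Xu \cite{GLX}, related Hodge-Newton irreducibility to the monodromy of generic crystalline representations, in order to compute connected components. What we add is that the generic modification is itself the point needed for Theorems \ref{T1} and \ref{T2}, and that one degree computation proves this.

The paper is organized as follows. Section 2 recalls the definitions and the standard facts on the curve that we use. Section 3 expresses Hodge-Newton decomposability in terms of smallest slopes. Section 4 studies the generic modification and proves Theorem \ref{T2}. Section 5 treats the duality and proves Theorem \ref{T1}.

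\section{$G$-bundles and their modifications}

We write $L=\breve{\Q}_p$, with Frobenius $\sigma$, and $\Gamma=\Gal(\ov{\Q}_p|\Q_p)$, where $\ov{\Q}_p\subset\ov L$. Let $\Rep G$ be the category of algebraic representations of $G$ over $\Q_p$. It contains $\Rep G_{ad}$, whose objects have trivial determinant.

\subsection{Kottwitz sets}
Let $(X^\ast(T),\Phi,X_\ast(T),\Phi^\vee,\Delta)$ be the absolute based root datum of $G$, with its action of $\Gamma$ preserving $\Delta$. Let $w_0$ be the longest element of the Weyl group $W$. We view $\mu$ as a dominant element of $X_\ast(T)$, with Galois average $\mu^\diamond$ and image $\mu^\sharp\in\pi_1(G)_\Gamma$. For a $\Gamma$-orbit $O\subset\Delta$, let $\omega_O\in\Q\Phi$ be the sum of the fundamental weights indexed by $O$. It is $\Gamma$-invariant. It is a non negative combination of simple roots, in which those of $O$ have positive coefficients.

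A class $[b]\in B(G)$ has a dominant $\Gamma$-invariant Newton point $\nu=\nu([b])\in X_\ast(T)_\Q$ and a Kottwitz invariant $\kappa([b])\in\pi_1(G)_\Gamma$. It is basic if $\nu$ is central, and $\kappa$ is a bijection from the set of basic classes to $\pi_1(G)_\Gamma$ (\cite{Kot1} section 5). The class lies in $B(G,\mu)$ if $\kappa([b])=\mu^\sharp$ and
\begin{equation}\label{E: c}
\mu^\diamond-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee\quad\text{with all } c_\alpha\geq0.
\end{equation}
It is then called \emph{Hodge-Newton decomposable} if
\[c_\alpha=0\quad\text{and}\quad\lan\alpha,\nu\ran>0\quad\text{for some }\alpha\in\Delta,\]
and indecomposable otherwise. This is the usual condition (\cite{GHN}) that $\mu^\diamond-\nu$ lie in the span of the coroots of a proper $\Gamma$-stable standard Levi subgroup containing the centralizer of $\nu$: one obtains such a subgroup by deleting the orbit of $\alpha$. The set $B(G,\mu)$ is \emph{fully Hodge-Newton decomposable} if all its non basic elements are decomposable.

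\subsection{Bundles on the curve}\label{subsection bundles}
Let $C|\ov L$ be complete and algebraically closed, and let $X$ be the Fargues-Fontaine curve of $C^\flat$. It has a point $\infty$ with completed local ring $B_{dR}^+\supset\ov L$ and Fontaine's uniformizer $t$. We use the following foundational results.
\begin{enumerate}
\item[(A)] (\cite{FF} chapters 5, 6 and 8.) We have $H^0(X,\Ol_X)=\Q_p$, and vector bundles on $X$ have degrees and Harder-Narasimhan filtrations. There is an exact tensor functor $D\mapsto\E(D)$ from isocrystals over $L$ to vector bundles, and the completed stalk of $\E(D)$ at $\infty$ is $D\otimes_LB_{dR}^+$. If $D$ is isoclinic of slope $\lambda$, then $\E(D)$ is semi-stable of slope $-\lambda$. For $m\in\Z$ we have $\E(L,p^m\sigma)\simeq\Ol_X(-m\infty)$.
\item[(B)] (\cite{Far}.) For $b\in G(L)$, let $\E_b$ be the $G$-bundle $V\mapsto\E_b(V)=\E(V_L,b\sigma)$, for $V\in\Rep G$. This identifies $B(G)$ with the set of isomorphism classes of $G$-bundles on $X$.
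\end{enumerate}
A point $y\in G(B_{dR})/G(B_{dR}^+)$ defines a modification $\E_{b,y}$ of $\E_b$. The bundle $\E_{b,y}(V)$ equals $\E_b(V)$ away from $\infty$, and its completed stalk at $\infty$ is $y(V\otimes B_{dR}^+)$. With the signs of \cite{CFS, Shen}, we have
\[\Gr_\mu(C)=G(B_{dR}^+)\mu(t)^{-1}G(B_{dR}^+)/G(B_{dR}^+).\]
\begin{enumerate}
\item[(C)] (\cite{CS} Proposition 3.5.3 and Lemma 3.5.5, cf. \cite{CFS} 2.2.) For $x\in\Gr_{\mu^{-1}}(C)$, the class of $\E_{1,x}$ lies in $B(G,\mu)$. For $y\in\Gr_\mu(C)$, the class of $\E_{b,y}$ has Kottwitz invariant $\kappa([b])-\mu^\sharp$.
\end{enumerate}
Subbundles are always saturated, so they are determined by their generic fibers. Thus the subbundles $\Fc\subset\E_b(V)$ correspond bijectively to the subbundles $\Fc_y\subset\E_{b,y}(V)$. If $\Fc$ has rank $r$, then $\det\Fc\subset\E_b(\wedge^rV)$ corresponds to $\det\Fc_y\subset\E_{b,y}(\wedge^rV)$.

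\subsection{The Hodge-Tate side}\label{subsection HT}
All the sub diamonds in Theorem \ref{T1} are defined by conditions on geometric points, so it is enough to compare their $C$-points for all $C$.

A point $x\in\Gr_{\mu^{-1}}(C)$ lies in $\Gr_{\mu^{-1}}^{Newt=[b]}$ if $\E_{1,x}\simeq\E_b$. For $V\in\Rep G$ and a $\Q_p$-subspace $V'\subset V$, put
\[\deg_xV'=\deg\,(V'\otimes\Ol_X)_x .\]
The slope function $\deg_x/\dim$ defines a Harder-Narasimhan filtration on $V$, whose first step is the unique largest subspace of maximal slope. As $V$ varies these filtrations are split by a rational cocharacter of $G$, whose class is by definition the Harder-Narasimhan vector of $x$ (\cite{CI}, \cite{NV} section 3). The point $x$ is \emph{semi-stable}, that is, it lies in $\Gr_{\mu^{-1}}^{HN=[b_0]}$, if this vector is central. A cocharacter is central exactly when it acts trivially on all $V\in\Rep G_{ad}$, and these $V$ have degree zero. So the definition reads
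\begin{equation}\label{E: ss}
x\text{ is semi-stable}\quad\Longleftrightarrow\quad\deg_xV'\leq0\ \text{ for all }V\in\Rep G_{ad}\text{ and all subspaces }V'\subset V.
\end{equation}
If $\E_{1,x}\simeq\E_{b_0}$, then $\E_{1,x}(V)$ is semi-stable of slope zero for these $V$. Hence $\Gr_{\mu^{-1}}^{Newt=[b_0]}\subset\Gr_{\mu^{-1}}^{HN=[b_0]}$.

\subsection{The de Rham side}\label{subsection dR}
Let $J=J_{b_0}$. This is an inner form of $G$ with $J_L=G_L$, so that $\Gr_{G,\mu}=\Gr_{J,\mu}$. The locus $\Gr_\mu^{wa}$ is defined in \cite{Shen} 6.5 as the semi-stable locus of $\Gr_{J,\mu}$.

The locus $\Gr_\mu^a$ consists of the points $y$ such that $\E_{b_0,y}$ is trivial, or equivalently, by (C), basic. We have $J\times X=\underline{\mathrm{Aut}}(\E_{b_0})$. The usual twisting equivalence $\E\mapsto\underline{\mathrm{Isom}}(\E_{b_0},\E)$ from $G$-bundles to $J$-bundles takes $\E_{b_0,y}$ to $\E_{1,y}$, and translates Newton points by a central vector (\cite{CFS} 5.1). Therefore $\Gr_\mu^a$ is the basic Newton stratum of $\Gr_{J,\mu}$. In other words, \emph{condition (2) of Theorem \ref{T1} is condition (3) for the pair $(J,\{\mu^{-1}\})$.}

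\section{Hodge-Newton decomposability and smallest slopes}

Fix $[b]\in B(G,\mu)$, with Newton point $\nu$. For a non zero $V\in\Rep G_{ad}$ and $\lambda\in X_\ast(T)_\Q$, put
\[m_V(\lambda)=\min\{\lan\chi,\lambda\ran\ |\ \chi\text{ is a weight of }V_{\ov{\Q}_p}\}.\]
Thus $m_V(\mu)\in\Z$ is the smallest weight of $\mu$ on $V$, and $m_V(\nu)$ is the smallest slope of $(V_L,b\sigma)$.

\begin{lemma}\label{L: slopes}
\begin{enumerate}
\item For every non zero $V\in\Rep G_{ad}$ we have $m_V(\mu)\leq m_V(\nu)$.
\item If $[b]$ is indecomposable and $m_V(\mu)=m_V(\nu)$, then both are zero.
\item If $[b]$ is decomposable, then $m_V(\mu)=m_V(\nu)<0$ for some $V\in\Rep G_{ad}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set of weights of $V$ is stable under $W$ and $\Gamma$. As $\nu$ is dominant, there is an antidominant weight $\chi$ with $\lan\chi,\nu\ran=m_V(\nu)$. Averaging over $\Gamma$ and using (\ref{E: c}), we get
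\[m_V(\mu)\leq\lan\chi,\mu^\diamond\ran=m_V(\nu)+\sum_{\alpha\in\Delta}c_\alpha\lan\chi,\alpha^\vee\ran\leq m_V(\nu).\]

(2) Let $S=\{\alpha\in\Delta\,|\,c_\alpha=0\}$. For $\alpha\in S$ we have $\lan\alpha,\nu\ran=0$ by indecomposability, so
\[0\leq\lan\alpha,\mu^\diamond\ran=\sum_{\beta\in\Delta\setminus S}c_\beta\lan\alpha,\beta^\vee\ran.\]
No term of this sum is positive, so they all vanish. Thus $S$ is a union of connected components of the Dynkin diagram. Equality in (1) forces $\lan\chi,\beta^\vee\ran=0$ for all $\beta\in\Delta\setminus S$. Since $\chi$ lies in the root lattice, it then lies in the span of $S$. Hence $\lan\chi,\nu\ran=0$.

(3) Take $\alpha$ with $c_\alpha=0$ and $\lan\alpha,\nu\ran>0$, and let $O$ be its orbit. The coefficients in (\ref{E: c}) are constant on $O$, so
\[\lan\omega_O,\mu\ran=\lan\omega_O,\mu^\diamond\ran=\lan\omega_O,\nu\ran>0.\]
Choose $N>0$ such that $\chi=-N\omega_O$ lies in the root lattice. Take the irreducible representation of $G_{ad}$ of lowest weight $\chi$ over a finite splitting field, and view it as a representation $V$ over $\Q_p$. As $\chi$ is $\Gamma$-invariant, every irreducible summand of $V_{\ov{\Q}_p}$ has lowest weight $\chi$. Therefore $m_V(\mu)=\lan\chi,\mu\ran=\lan\chi,\nu\ran=m_V(\nu)$, and this number is negative.
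\end{proof}

\begin{proposition}\label{P: decomposable}
If $[b]$ is decomposable, then no point $x\in\Gr_{\mu^{-1}}^{Newt=[b]}(C)$ is semi-stable.
\end{proposition}

\begin{proof}
Take $V$ as in Lemma \ref{L: slopes} (3), and put $m=m_V(\mu)=m_V(\nu)<0$. The integer $m$ is a slope of $(V_L,b\sigma)$, so this isocrystal contains $(L,p^m\sigma)$. It is also the smallest weight of $\mu$, so $x(V\otimes B_{dR}^+)\subset t^mV\otimes B_{dR}^+$. We obtain injections
\[\Ol_X(-m\infty)\hookrightarrow\E_b(V)\simeq\E_{1,x}(V)\hookrightarrow V\otimes\Ol_X(-m\infty).\]
Since $H^0(X,\Ol_X)=\Q_p$, the composite is given by a non zero vector $v\in V$. Hence $\deg_x(\Q_pv)\geq-m>0$, and we conclude by (\ref{E: ss}).
\end{proof}

\section{Generic modifications}

We keep $[b]\in B(G,\mu)$. By \cite{Kot1} section 4 we may choose a \emph{decent} representative $b$. This means that for some integer $s>0$,
\begin{equation}\label{E: decent}
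(b\sigma)^s=(s\nu_b)(p)\,\sigma^s,
\end{equation}
where $\nu_b$ is the slope morphism of $b$. Let $F|\Q_p$ be a finite extension splitting $G$, and choose a representative $\mu:\G_m\to G_F$. Put $K=FL$ and $\Gamma_K=\Gal(\ov L|K)$. In this section $C$ is the completion of $\ov L$.

\subsection{A generic point}
The next lemma is the analogue for $G$ of \cite{FR} Lemme 1.1.

\begin{lemma}\label{L: generic}
There is an element $g\in G(K)$ at which no non zero regular function on $G_{\ov{\Q}_p}$ vanishes.
\end{lemma}

\begin{proof}
The big cell of $G_F$ is an open subset of an affine space over $F$. Any point whose coordinates lie in $L$ and are algebraically independent over $\Q_p$ will do. To find such coordinates, choose for each prime $\ell\neq p$ an element $z_\ell\in L^\times$ with $\sigma(z_\ell)=\ell z_\ell$. The monomials in the $z_\ell$ are eigenvectors of the $\Q_p$-linear map $\sigma$ with distinct eigenvalues, so they are linearly independent over $\Q_p$.
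\end{proof}

We fix such a $g$ and set
\[y=g\mu(t)^{-1}G(B_{dR}^+)\in\Gr_\mu(C).\]

\subsection{Galois stable subbundles}
The group $\Gamma_K$ acts on $X$, fixing $\infty$ and preserving degrees. The bundles $\E(D)$ are $\Gamma_K$-equivariant, and we have
\begin{equation}\label{E: cris}
H^0(X\setminus\{\infty\},\E(D))=(D\otimes_LB_{cris})^{\varphi=1},\qquad(\mathrm{Frac}\,B_{cris})^{\Gamma_K}=L,
\end{equation}
see \cite{FF} chapter 10 and \cite{Fon} 5.1. As $g$ and $\mu$ are defined over $K$, and $\Gamma_K$ multiplies $t$ by elements of $\Z_p^\times$, the lattices $y(V\otimes B_{dR}^+)$ are $\Gamma_K$-stable. So the bundles $\E_{b,y}(V)$ are equivariant too, and the bijection $\Fc\mapsto\Fc_y$ commutes with $\Gamma_K$.

\begin{proposition}\label{P: key}
Let $V\in\Rep G_{ad}$ and let $\Fc\subset\E_b(V)$ be a $\Gamma_K$-stable subbundle.
\begin{enumerate}
\item We have $\deg\Fc_y\leq0$.
\item If $[b]$ is indecomposable and $\deg\Fc_y=0$, then $\deg\Fc=0$.
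\end{enumerate}
\end{proposition}

\begin{proof}
Passing to determinants, we may assume that $\Fc$ has rank one.

We first show that $\Fc$ comes from a line defined over $\ov{\Q}_p$. Let $e$ be a non zero section of $\Fc$ over $X\setminus\{\infty\}$, with coordinates $e_1,\dots,e_n\in B_{cris}$ in a basis of $V$, and say $e_1\neq0$. Every $\Gamma_K$-conjugate of $e$ is proportional to $e$. The ratios $e_i/e_1$ are therefore invariant, and lie in $L$ by (\ref{E: cris}). Thus $e=e_1v$, where $v\in V_L$ has first coordinate 1. Since $\varphi(e)=e$, the line $Lv$ is stable under $b\sigma$, and $\Fc=\E(Lv)$. Let $\lambda$ be the slope of $Lv$. As $(s\nu_b)(p)$ acts on $Lv$ by a scalar, (\ref{E: decent}) gives $\sigma^s(v)\in Lv$. Comparing first coordinates, we get $\sigma^s(v)=v$, that is, $v\in V\otimes\Q_{p^s}$.

The span of $G(L)v$ is a subrepresentation of $V_L$. It contains $\sigma(v)$, which lies in $Lb^{-1}v$, so it is stable under $\sigma$. Hence it equals $U_L$ for a subrepresentation $U\subset V$. Put $m=m_U(\mu)$.

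We now compute $\Fc_y$. For $h\in G$, consider the component of $h^{-1}v$ on which $\mu$ has weight $m$. This is a vector valued regular function on $G_{\ov{\Q}_p}$, and it is non zero because $G(L)v$ spans $U_L$. By Lemma \ref{L: generic} it does not vanish at $g$. So $m$ is the smallest weight of $\mu$ occurring in $g^{-1}v$, and for $k\in\Z$,
\[t^kv\in y(V\otimes B_{dR}^+)\quad\Longleftrightarrow\quad t^k\mu(t)g^{-1}v\in V\otimes B_{dR}^+\quad\Longleftrightarrow\quad k\geq-m.\]
This says that $\Fc_y=\Fc(m\infty)$. Therefore
\[\deg\Fc=-\lambda,\qquad\deg\Fc_y=m_U(\mu)-\lambda.\]
Since $\lambda$ is a slope of $(U_L,b\sigma)$, Lemma \ref{L: slopes} (1) gives $m_U(\mu)\leq m_U(\nu)\leq\lambda$, which proves (1). If $\deg\Fc_y=0$, these three numbers are equal. For indecomposable $[b]$ they then vanish by Lemma \ref{L: slopes} (2), which proves (2).
\end{proof}

\subsection{Newton strata vs the semi-stable locus}

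\begin{theorem}\label{T: strata}
Let $[b]\in B(G,\mu)$. The stratum $\Gr_{\mu^{-1}}^{Newt=[b]}$ contains a semi-stable point if and only if $[b]$ is Hodge-Newton indecomposable.
\end{theorem}

\begin{proof}
The ``only if'' part is Proposition \ref{P: decomposable}. Assume that $[b]$ is indecomposable.

For $V\in\Rep G_{ad}$, the bundle $\E_{b,y}(V)$ has degree zero. The first step of its Harder-Narasimhan filtration is $\Gamma_K$-stable by uniqueness, so it has degree $\leq0$ by Proposition \ref{P: key} (1). Hence all these bundles are semi-stable of slope zero, and the class of $\E_{b,y}$ in $B(G)$ is basic. Its Kottwitz invariant is zero by (C), so there is an isomorphism $\E_{b,y}\simeq\E_1$. Fix one. The inverse modification is then a point $x\in\Gr_{\mu^{-1}}(C)$ with $\E_{1,x}=\E_b$.

Suppose that $x$ is not semi-stable. By (\ref{E: ss}), there is a $V\in\Rep G_{ad}$ whose largest subspace $V'$ of maximal slope satisfies $\deg_xV'>0$. The group $\Gamma_K$ acts on $V=H^0(X,\E_{b,y}(V))$. This action preserves $\deg_x$, because the modification between $\E_b(V)$ and $\E_{b,y}(V)$ is equivariant. So $V'$ is $\Gamma_K$-stable, again by uniqueness. The subbundle $\Fc\subset\E_b(V)$ with $\Fc_y=V'\otimes\Ol_X$ is then $\Gamma_K$-stable, and
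\[\deg\Fc_y=0,\qquad\deg\Fc=\deg_xV'>0.\]
This contradicts Proposition \ref{P: key} (2).
\end{proof}

\section{Duality and fully Hodge-Newton decomposable pairs}

\subsection{Duality for Kottwitz sets}
It remains to compare $B(G,\mu)$ with $B(J,\mu^{-1})$. The results of this subsection are known: Lemma \ref{L: interval} is a form of the minute criterion of G\"ortz-He-Nie \cite{GHN}, and Corollary \ref{C: duality} is in \cite{CFS} section 4. We derive them directly from Kottwitz's description of $B(G)$.

The map $B(G,\mu)\to B(G_{ad},\mu_{ad})$ is bijective (\cite{Kot2} 6.5), and it does not change the numbers $c_\alpha$ and $\lan\alpha,\nu\ran$. So we assume in this subsection that $G$ is adjoint. Let $H$ be its quasi-split inner form. For a $\Gamma$-stable subset $I\subset\Delta$, let $M_I\subset H$ be the standard Levi subgroup with simple roots $I$ and Weyl group $W_I$. Let $\av_I$ be the operator on $X_\ast(T)_\Q$ which averages over $W_I\rtimes\Gamma$. We recall two facts from \cite{Kot1} sections 5 and 6, and \cite{Kot2} sections 3--5.
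\begin{itemize}
\item We have $G\simeq J_\tau$ for a basic $\tau\in H(L)$. The map $b\mapsto b\tau$ induces a bijection $B(G)\to B(H)$, which preserves Newton points and adds $\kappa([\tau])$ to Kottwitz invariants.
\item Every class in $B(H)$ comes from a basic class of some $M_I$ whose Newton point is $H$-dominant. For $\lambda\in X_\ast(T)$, the basic class of $M_I$ given by the image of $\lambda$ in $\pi_1(M_I)_\Gamma$ has Newton point $\av_I(\lambda)$.
\end{itemize}
Choose any lift $\eta\in X_\ast(T)$ of $\kappa([\tau])$. It follows that the Newton points of the classes in $B(G)$ with Kottwitz invariant $\mu^\sharp$ are exactly the dominant vectors of the form
\begin{equation}\label{E: Newton points}
\av_I(\lambda),\qquad I\subset\Delta\ \ \Gamma\text{-stable},\quad\lambda\in\eta+\mu+\Z\Phi^\vee.
\end{equation}

\begin{lemma}\label{L: interval}
The set $B(G,\mu)$ contains a non basic indecomposable class if and only if there are a $\Gamma$-orbit $O\subset\Delta$ and an integer $n$ such that
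\[\lan\omega_O,\eta\ran<n<\lan\omega_O,\eta+\mu\ran.\]
\end{lemma}

\begin{proof}
Let $\nu=\av_I(\lambda)$, as in (\ref{E: Newton points}), be the Newton point of such a class. Choose $\alpha\in\Delta$ with $\lan\alpha,\nu\ran>0$, and let $O$ be its orbit. As $c_\alpha>0$, we have
\begin{equation}\label{E: strict}
0<\lan\omega_O,\nu\ran<\lan\omega_O,\mu\ran.
\end{equation}
The orbit $O$ is disjoint from $I$, so $\omega_O$ is invariant under $W_I\rtimes\Gamma$ and $\lan\omega_O,\nu\ran=\lan\omega_O,\lambda\ran$. Thus $n=\lan\omega_O,\eta+\mu-\nu\ran$ is an integer, and it lies in the required interval.

Conversely, given $O$ and $n$, choose $\alpha\in O$ and put $I=\Delta\setminus O$ and $\nu=\av_I(\eta+\mu-n\alpha^\vee)$. Then (\ref{E: strict}) holds. The image of $\av_I$ is the line spanned by the sum $\omega_O^\vee$ of the fundamental coweights indexed by $O$, and $\lan\omega_O,\omega_O^\vee\ran>0$. By (\ref{E: strict}), both $\nu$ and $\av_I(\mu)-\nu$ are positive multiples of $\omega_O^\vee$. Hence $\nu$ is dominant and non zero, and $\nu\leq\av_I(\mu)\leq\mu^\diamond$. The last inequality holds because $\av_I(\mu)$ is an average of Weyl conjugates of $\mu^\diamond$. By (\ref{E: Newton points}), $\nu$ is the Newton point of a non basic class in $B(G,\mu)$. The only simple roots positive on $\nu$ are those in $O$, and their common coefficient in (\ref{E: c}) is positive by (\ref{E: strict}). So this class is indecomposable.
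\end{proof}

\begin{corollary}\label{C: duality}
The set $B(G,\mu)$ is fully Hodge-Newton decomposable if and only if $B(J,\mu^{-1})$ is.
\end{corollary}

\begin{proof}
The group $J$ is the inner form of $H$ attached to $b_0\tau$, whose Kottwitz invariant is lifted by $\eta+\mu$, hence also by $w_0(\eta+\mu)$. Passing to $(J,\{\mu^{-1}\})$ thus replaces $(\eta,\mu)$ by $(w_0(\eta+\mu),-w_0\mu)$. In Lemma \ref{L: interval}, the new interval for the orbit $-w_0O$ has endpoints $-\lan\omega_O,\eta+\mu\ran$ and $-\lan\omega_O,\eta\ran$. It is the negative of the old interval for $O$, so one contains an integer exactly when the other does.
\end{proof}

\subsection{The main theorem}
Now $G$ is again an arbitrary connected reductive group over $\Q_p$.

\begin{theorem}\label{T: main}
Let $\{\mu\}$ be any conjugacy class of cocharacters of $G$, and let $[b_0]\in B(G,\mu)$ be the basic element. The following conditions are equivalent:
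\begin{enumerate}
\item $B(G,\mu)$ is fully Hodge-Newton decomposable,
\item $\Gr_\mu^a=\Gr_\mu^{wa}$,
\item $\Gr_{\mu^{-1}}^{Newt=[b_0]}=\Gr_{\mu^{-1}}^{HN=[b_0]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (C) and subsection \ref{subsection HT}, condition (3) says that no stratum $\Gr_{\mu^{-1}}^{Newt=[b]}$ with $[b]\in B(G,\mu)$ non basic contains a semi-stable point. By Theorem \ref{T: strata}, this is equivalent to (1). Apply this equivalence to $(J,\{\mu^{-1}\})$. By subsection \ref{subsection dR}, we find that (2) holds if and only if $B(J,\mu^{-1})$ is fully Hodge-Newton decomposable. By Corollary \ref{C: duality}, this is again equivalent to (1).
\end{proof}

\begin{remark}
For minuscule $\mu$, the Bialynicki-Birula isomorphisms $\Gr_{\mu^{\pm1}}\simeq\Fl(G,\mu^{\pm1})^\Diamond$ identify the loci above with the corresponding loci in the flag varieties. In particular $\Gr_\mu^{wa}$ becomes the weakly admissible locus of Rapoport-Zink, see \cite{Vieh} section 4 and \cite{NV}. Thus Theorem \ref{T: main} also contains \cite{Shen} Theorem 1.1 and \cite{CFS} Theorem 6.1.
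\end{remark}

\end{document}
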